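\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\NW}[1]{\mathsf{NW}\langle #1\rangle}
\newcommand{\PW}[1]{\mathsf{PW}\langle #1\rangle}

\title{Elementary Algorithms for Winners in Partial Spatial Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In partial spatial voting, candidates are known points of $\real^d$, and each voter lies somewhere in a given box and ranks the candidates by distance. Imber, Israel, Brill, Shachnai and Kimelfeld proved two main tractability theorems for this model. Necessary winners can be found in polynomial time under every positional scoring rule when $d$ is fixed, and possible winners can be found in polynomial time under every two-valued rule when $d=1$. The first proof relies on hyperplane arrangements and linear programming, and the second on an algorithm for multi-machine scheduling. We give short proofs of both theorems that invoke no outside result. For the first, it is enough to solve systems of at most $d+1$ linear equations. For the second, we repeat one greedy pass over the voters until nothing changes, and correctness follows from the pigeonhole principle.
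\end{abstract}

\section{Introduction}

When the preferences of voters are only partly known, a candidate is a \emph{possible winner} if it wins under some way of filling in the missing information, and a \emph{necessary winner} if it wins under all of them~\cite{KL05}. Suppose that the known preferences are partial orders. Then necessary winners are easy to find under every positional scoring rule, whereas the possible-winner problem is NP-complete under every pure such rule besides plurality and veto~\cite{BR12,BD10,XC11}.

Imber et al.~\cite{IIBSK24} introduced a geometric form of uncertainty, in which a voter ranks the candidates by their distance from an unknown point of a known box in $\real^d$. They denote the resulting decision problems by $\NW{d}$ and $\PW{d}$. Their two main tractability results are Theorems~2 and~4 of their arXiv paper: $\NW{d}$ is in P for every fixed $d$ and every positional scoring rule, and $\PW{1}$ is in P for every two-valued rule. Both proofs hand the central step to a separate algorithm. This raises two questions.
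(1)~Can necessary winners be found without building an arrangement or solving linear programs?
(2)~Can possible winners on the line be found without the machinery of scheduling, matching and shortest paths?

We show that both can, for the theorems as originally stated and with arbitrary tie-breaking orders. Table~\ref{tab:summary} compares the ingredients. We aim at short arguments and not at the best running times, and we do not revisit the other results of~\cite{IIBSK24}.

\begin{table}[t]
\centering
\small
\begin{tabular}{p{0.21\textwidth}p{0.43\textwidth}p{0.26\textwidth}}
\toprule
\textbf{Problem} & Earlier proofs use & This paper uses\\
\midrule
$\NW{d}$, all positional scoring rules & A bound on the number of rankings, construction of an arrangement, and linear programming~\cite{IIBSK24} & Gaussian elimination [Thm.~\ref{thm:nw}]\\
\addlinespace
$\PW{1}$, all two-valued rules & Equal-length scheduling~\cite{IIBSK24}, solved by backtracking~\cite{Sim83}, LP rounding~\cite{BK08}, or Hall's theorem and shortest paths~\cite{DH11} & A repeated greedy pass and the pigeonhole principle [Thm.~\ref{thm:pw}]\\
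\bottomrule
\end{tabular}
\caption{\label{tab:summary}Ingredients of the proofs of the two theorems.}
\end{table}

\paragraph{Related work.}
For necessary winners, Imber et al.\ follow Xia and Conitzer~\cite{XC11} in maximizing the lead of a rival one voter at a time. We keep this step. They then list the rankings of a voter using the bound of Jamieson and Nowak~\cite{JN11}, the arrangement algorithm of Edelsbrunner, O'Rourke and Seidel~\cite{EOS86}, and a linear program for each cell. We replace all three by two classical ideas: homogenizing strict inequalities, and the description of the minimal faces of a polyhedron due to Hoffman and Kruskal (see~\cite[Chapter~8]{Sch86}). We prove the little that we need of each.

For possible winners, Imber et al.\ reduce the problem to scheduling equal-length jobs with release times and deadlines on identical machines. Section~\ref{sec:blocks} is essentially their reduction, with a direct proof of its geometric part. Simons~\cite{Sim83} solved the scheduling problem by a greedy algorithm with backtracking, and faster algorithms followed~\cite{LQ11,SW89}. Brucker and Kravchenko~\cite{BK08} solved it by rounding a linear program. The simplest earlier solution we know is that of D\"urr and Hurand~\cite{DH11}. They count the jobs started by each time and impose an inequality for each pair of a release time and a deadline. They then solve this totally unimodular system by shortest paths, and recover a schedule through Hall's theorem.

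Our algorithm is closest to that of Simons. Raising lower bounds on the sorted starting times, and using the machines cyclically, are ideas from that line of work. Our greedy pass is a form of the classical greedy matching of intervals to points (cf.\ Glover~\cite{Glo67}). The step that we have not seen elsewhere is to let each job raise the bound of the slot it takes. This removes the backtracking and leaves a single invariant to check.

Shachnai, Shavitt and Wiese~\cite{SSW25} solve $\PW{1}$ by dynamic programming for all rules with a constant number of nonzero scores. That class is incomparable with the two-valued rules, in which the number of nonzero scores may grow with the number of candidates.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$. All coordinates in the input are rational numbers written in binary.

\subsection{Voting Profiles}
An election has voters $v_1,\dots,v_n$, with $n\ge1$, and a set $C=\{c_1,\dots,c_m\}$ of $m\ge2$ candidates, which we identify with distinct points of $\real^d$. Each voter comes with its own tie-breaking order on $C$. A voter placed at $x\in\real^d$ ranks $C$ by increasing Euclidean distance from $x$ and settles ties by that order. We say that $x$ \emph{induces} this ranking.

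\subsection{Voting Rules}
A \emph{positional scoring rule} specifies for every $m$ a non-increasing, non-constant vector of $m$ natural numbers, computable in time polynomial in $m$. A ranking $R$ gives its $i$th candidate $c$ the $i$th entry of the vector, denoted by $s(R,c)$. Every candidate of maximum total score is a \emph{winner}.

The rule is \emph{two-valued} if each vector has exactly two distinct entries. An increasing affine change of the scores preserves the winners, so such a rule is \emph{$k$-approval} for some $k=k(m)\in[m-1]$: each voter \emph{approves} its top $k$ candidates and gives them one point each.

\subsection{Partial Spatial Profiles}
A \emph{partial spatial profile} assigns to each voter $v_j$ a nonempty box $P_j=\prod_{i\in[d]}[\ell_{j,i},u_{j,i}]\subseteq\real^d$. Infinite endpoints are allowed. The \emph{ranking completions} of $v_j$ are the rankings induced by the points of $P_j$. A \emph{completion} of the profile selects one of them for every voter. Given $C$, the profile and a candidate $c$, the problem $\NW{d}$ asks whether $c$ wins in every completion, and $\PW{d}$ asks whether $c$ wins in some completion.

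\section{Computing Necessary Winners}

\begin{theorem}[Imber et al.~\cite{IIBSK24}]\label{thm:nw}
For every fixed $d\ge1$ and every positional scoring rule, $\NW{d}$ has a polynomial-time algorithm.
\end{theorem}

Let $\mathcal R_j$ be the set of ranking completions of $v_j$. The voters are completed independently, so $c$ is a necessary winner if and only if
\[
\sum_{j=1}^n\ \max_{R\in\mathcal R_j}\bigl(s(R,c')-s(R,c)\bigr)\le0\qquad\text{for every }c'\in C.
\]
It therefore suffices to list each $\mathcal R_j$ in polynomial time. We use the following standard fact.

\begin{lemma}\label{lem:tight}
Let $L$ be a feasible finite system of non-strict linear inequalities in $D$ variables. One can choose at most $D$ of them so that, when read as equations, they are consistent and all their solutions satisfy $L$.
\end{lemma}
\begin{proof}
Take a solution $z$ of $L$ whose set $S$ of tight inequalities is as large as possible. Suppose that $S$ is also tight at a point $z'$ that violates $L$. Then $S$ is tight along the whole segment from $z$ to $z'$. At the last point of the segment that satisfies $L$, a further inequality is tight, contrary to the choice of $z$. So all solutions of the equations $S$ satisfy $L$. Discarding redundant equations leaves at most $D$.
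\end{proof}

\begin{lemma}\label{lem:list}
For fixed $d$, the ranking completions of a voter with box $P=\prod_i[\ell_i,u_i]$ can be listed in polynomial time.
\end{lemma}
\begin{proof}
For distinct $a,b\in C$, let $\delta_{ab}=0$ if the voter breaks ties in favor of $a$ over $b$, and $\delta_{ab}=1$ otherwise. Consider the following inequalities in the $d+1$ variables $(y,\lambda)\in\real^d\times\real$, omitting those with an infinite endpoint:
\begin{gather}
\lambda\ge1,\qquad \lambda\ell_i\le y_i\le\lambda u_i\quad(i\in[d]),\label{eq:box}\\
2\langle a-b,y\rangle+\lambda\bigl(\norm{b}^2-\norm{a}^2\bigr)\ge\delta_{ab}\quad(a,b\in C,\ a\ne b).\label{eq:pair}
\end{gather}
The algorithm tries every set of at most $d+1$ of these inequalities, reads them as equations, and computes one solution if there is any. If that solution satisfies~\eqref{eq:box}, it outputs the ranking induced by $y/\lambda$. There are $O(m^{2d+2})$ systems, each with a constant number of variables and equations, so this takes polynomial time. Every output is a ranking completion, as $y/\lambda\in P$.

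Conversely, let $R$ be induced by a point $x\in P$. Let $L$ consist of~\eqref{eq:box} and of~\eqref{eq:pair} for the pairs in which $R$ puts $a$ above $b$. For $\lambda\ge1$, the left side of~\eqref{eq:pair} equals
\[
\lambda\bigl(\norm{y/\lambda-b}^2-\norm{y/\lambda-a}^2\bigr).
\]
Hence every solution of $L$ gives a point $y/\lambda\in P$ that induces $R$. Moreover, $(\lambda x,\lambda)$ solves $L$ for all large $\lambda$: at $x$, each of these differences of squared distances is nonnegative, and it is positive when $\delta_{ab}=1$. By Lemma~\ref{lem:tight}, one of the systems that the algorithm tries is consistent and has only solutions of $L$. Whichever solution the algorithm computes there, it outputs $R$.
\end{proof}

This proves Theorem~\ref{thm:nw}. Degenerate boxes, unbounded boxes and ties required no separate treatment.

Ties do affect the answer. Let $c_1,\dots,c_4$ be $(1,0),(-1,0),(0,1),(0,-1)$, with ties broken in favor of the smaller index. Take two voters fixed at $(1,-2)$ and one with box $[-1,1]^2$, and use the scores $(3,2,1,0)$. The fixed voters give the candidates $4,2,0,6$ points. So $c_4$ loses exactly when the third voter ranks $c_1$ first and $c_4$ last, which happens exactly on the ray $x_1=x_2\ge0$. Thus one point from each full-dimensional cell of the arrangement of bisectors need not suffice, and the enumeration in~\cite{IIBSK24} should be extended to faces of all dimensions.

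\section{Computing Possible Winners}

Throughout this section $d=1$, the candidates satisfy $c_1<\dots<c_m$, and the rule is $k$-approval, where $k$ may depend on $m$.

\subsection{From Intervals to Blocks}\label{sec:blocks}

For $i\in[m-k+1]$, call $\{c_i,\dots,c_{i+k-1}\}$ the \emph{block with start $i$}.

\begin{lemma}\label{lem:blocks}
For each voter $v_j$ one can compute in polynomial time integers $a_j\le b_j$ such that the sets that $v_j$ can approve are exactly the blocks with starts $a_j,\dots,b_j$.
\end{lemma}
\begin{proof}
A candidate between two others is strictly closer to $x$ than the farther of the two. So the voter at $x$ approves a block, say with start $\sigma(x)$. Put $\mu_i=(c_i+c_{i+k})/2$ for $i\in[m-k]$, and put $\mu_0=-\infty$ and $\mu_{m-k+1}=+\infty$. This sequence is strictly increasing. If $\sigma(x)=i$, then the voter prefers $c_{i+k-1}$ to $c_{i-1}$ and $c_i$ to $c_{i+k}$, whenever these exist, and so $\mu_{i-1}\le x\le\mu_i$. It follows that $\sigma$ is non-decreasing and equals $i$ on $(\mu_{i-1},\mu_i)$. Hence $\sigma$ maps $P_j=[\ell,u]$ onto the integers from $a_j=\sigma(\ell)$ to $b_j=\sigma(u)$, where $\sigma(-\infty)=1$ and $\sigma(+\infty)=m-k+1$.
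\end{proof}

Let $c=c_p$ be the candidate in question, and let $q$ be the number of voters who can approve it. If $q=0$, then $c$ cannot win, so assume that $q\ge1$. When a voter switches from a block without $c$ to a block with $c$, the score of $c$ rises by one and no score rises by more. We may therefore require all these $q$ voters to approve $c$, which we do by intersecting their ranges $[a_j,b_j]$ with $[p-k+1,p]$. From now on, $[a_j,b_j]$ denotes the range after this change. The score of $c$ is then always $q$, so $c$ is a possible winner if and only if there is a placement in the following sense.

\begin{definition}
A \emph{placement} selects for every voter $v_j$ a block with start in $[a_j,b_j]$, so that each candidate lies in at most $q$ of the $n$ selected blocks.
\end{definition}

\subsection{Two-Valued Rules}

Algorithm~\ref{alg:place} keeps $n$ \emph{slots}. The value $t_i$ of slot $i$ is a lower bound on the $i$th smallest start in any placement. In each \emph{round}, the voters take turns choosing slots, and each raises the value of its slot as far as it needs.

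\begin{algorithm}[t]
\caption{Find a Placement}\label{alg:place}
\DontPrintSemicolon
$t_1,\dots,t_n\leftarrow1$\;
\Repeat{\textup{no value $t_i$ changed in this round}}{
  mark the slots $1,\dots,n$ as free\;
  \ForEach{\textup{voter $v_j$, in non-increasing order of $a_j$}}{
    \lIf{\textup{no free slot $i$ has $t_i\le b_j$}}{reject}
    $v_j$ takes the free slot of largest index $i$ with $t_i\le b_j$\;
    $t_i\leftarrow\max\{t_i,a_j\}$\;\label{line:raise}
  }
  \For{$i=q+1,\dots,n$}{
    $t_i\leftarrow\max\{t_i,\,t_{i-q}+k\}$\;\label{line:space}
  }
}
accept\;
\end{algorithm}

\begin{theorem}[Imber et al.~\cite{IIBSK24}]\label{thm:pw}
For every two-valued positional scoring rule, $\PW{1}$ has a polynomial-time algorithm.
\end{theorem}
\begin{proof}
We show that Algorithm~\ref{alg:place} decides in polynomial time whether a placement exists.

The values $t_i$ are positive integers that never decrease, and every round but the last raises one of them. A round that does not reject hands out all $n$ slots, so it began with every $t_i\le m$. Hence there are $O(nm)$ rounds, each of $O(n^2)$ steps.

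Suppose that the algorithm accepts. Nothing changed in the last round, so the voter $v_j$ who took slot $i$ has $a_j\le t_i\le b_j$. Give this voter the block with start $t_i$. Since $t_i\ge t_{i-q}+k$ for all $i>q$, slots whose indices are congruent modulo $q$ have disjoint blocks. So each candidate lies in at most $q$ blocks, and we have a placement.

Conversely, fix a placement, and list the voters in the order of their starts $z_1\le\dots\le z_n$. We show by induction on the steps that the algorithm does not reject and that
\[
t_i\le z_i\qquad\text{for all }i\in[n].
\]
This holds initially. Line~\ref{line:space} preserves it because $z_i\ge z_{i-q}+k$. Indeed, otherwise the $q+1$ blocks with starts $z_{i-q},\dots,z_i$ would all contain the candidate $c_{z_i}$.

Now consider the turn of a voter $v_j$. Let $i$ be the slot it takes, or $i=0$ if it finds none. Let $h$ be the first free slot after $i$, or $h=n+1$ if there is none. Let $G$ consist of $v_j$ and the holders of the slots $i+1,\dots,h-1$, so that $|G|=h-i$.

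All members of $G$ are among the first $h-1$ voters of the list. This is trivial if $h=n+1$. Otherwise, slot $h$ has been free, and $t_h$ unchanged, since the round began. Each $v_g\in G$ passed over this slot, so $b_g<t_h\le z_h$, and the start of $v_g$ is smaller than $z_h$.

The $h-i$ members of $G$ do not fit into the positions $i+1,\dots,h-1$ of the list, so some $v_g\in G$ is among the first $i$ voters. Therefore $i\ge1$, and the algorithm does not reject. Also $z_i\ge a_g\ge a_j$, since the turn of $v_g$ came no later than that of $v_j$. So line~\ref{line:raise} preserves $t_i\le z_i$ as well. As the algorithm halts and never rejects, it accepts.
\end{proof}

For example, let $k=3$ and $q=1$, and take two voters with ranges $[2,2]$ and $[1,6]$. The first round ends with $t=(1,4)$. In the second round the first voter can no longer take slot~2, so it takes slot~1 and raises it, and the round ends with $t=(2,5)$. The third round changes nothing, and the starts $2$ and $5$ form a placement.

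\section{Conclusions}

Both theorems follow from elementary arguments. Every ranking completion of a voter is obtained from at most $d+1$ linear equations, and possible winners on the line are determined by a fixed point of one greedy pass. The price is some efficiency. Lemma~\ref{lem:list} tries $O(m^{2d+2})$ systems although there are only $O(m^{2d})$ rankings~\cite{JN11}, and Algorithm~\ref{alg:place} takes $O(n^3m)$ steps, compared with $O(n^2)$ for the algorithm of~\cite{LQ11}.

The proof of Theorem~\ref{thm:pw} uses the fact that all ballots are translates of one block. It does not cover the Borda rule on the line, a case that Imber et al.\ left open.

\end{document}
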